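# The Complexity of Deadlock-Sensitive Non-Deducibility on Compositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A concurrent system keeps its secrets if nothing that a confidential party does can change what the public sees. Non-deducibility on compositions (NDC) formalizes this by running the system in every high-security context and comparing the low-security behaviors. When the comparison is sensitive to deadlocks, the quantifier over contexts is hard to remove, and verification has relied on sufficient conditions instead. This paper determines the cost of the property itself on finite-state systems: (1) for weak bisimilarity (the property BNDC) and for branching bisimilarity, it is EXPTIME-complete; (2) for networks of finite-state processes, both properties are 2EXPTIME-complete; and (3) for completed traces, failures, testing, and a range of further linear-time equivalences, it is undecidable. All lower bounds come from one construction, in which a context can leak only by removing a deadlock. The upper bounds replace each context by a finite relevant form.

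## 1 Introduction

Message-passing systems often serve confidential and public clients at the same time. *Noninterference* [15] demands that the former cannot influence the observations of the latter. In process calculi, the reference formulation is Focardi and Gorrieri's *non-deducibility on compositions* (NDC) [10, 11]: composing the system with an arbitrary high-security process must leave its low-security behavior unchanged.

The definition is parametric in a behavioral equivalence. For trace equivalence, the quantifier over contexts reduces to a single equivalence check [10]. Traces, however, miss leaks in which a context blocks or unblocks the system. NDC is therefore instantiated with equivalences that see *deadlocks*: weak bisimilarity, giving BNDC [10]; failures and testing equivalence [11, 20]; and recently branching bisimilarity, giving BrNDC [7].

The verification problem for these properties is much less understood. Martinelli [21] showed how to decide BNDC-like properties of finite-state processes by reduction to the $\mu$-calculus. Later work still lists the verification of BNDC as open [3], and develops stronger, *persistent* properties that avoid the quantifier [3, 7, 12]. To our knowledge, the complexity of BNDC and BrNDC has not been determined, and the decidability of the failures and testing variants has not been settled.

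This paper answers these questions. It has parallels in the work of Van den Heuvel, Derakhshan, and Balzer [16] on session-typed cyclic process networks. They treat deadlock as a side channel, and they handle all contexts at once by extracting a *relevant form* that is maintained by a *catch-up* lemma. They use these ideas to prove a type system sound. We use deadlocks to encode computation, and we borrow their two terms in describing a decision procedure for untyped systems.

**Contributions.**

1. NDC is *undecidable* on finite-state systems for every deadlock-sensitive equivalence that contains one fine linear-time equivalence (Thm. 5.2). This covers completed traces, failures, readiness, ready traces, possible futures, and contrasimilarity. With divergence-free contexts it also covers testing and the stable-failures and failures–divergences models (Cor. 5.7).
2. NDC is *EXPTIME-hard* for every deadlock-sensitive equivalence that contains branching bisimilarity, and *2EXPTIME-hard* for networks (Thm. 5.1).
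3. These bounds are *tight* for BNDC and BrNDC (Thm. 4.1). A context of exponential size always suffices to expose a leak, and is sometimes necessary.

**Outline.** Sec. 2 explains the ideas informally, and Sec. 3 fixes the definitions. Sec. 4 proves the upper bounds and Sec. 5 the lower bounds. Sec. 6 compares with earlier work, and Sec. 7 lists consequences and remaining questions.

## 2 Key Ideas

### 2.1 A Context Can Leak by Removing a Deadlock

Consider a server that acknowledges a public request with the low action $\mathsf{ok}$. It may first consult a confidential agency through the high action $h$.

**Scenario 1: A deadlock that can be removed.** Let $E_1 := \tau.\mathsf{ok} + \tau.h.\mathsf{ok}$. The low traces of $E_1$ are the same in every context. However, the server can get stuck if the agency is silent, and cannot if the agency offers $h$. A client that is never answered learns something about the agency. This is the side channel of [16, Sec. 2.2].

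**Scenario 2: A deadlock that cannot be removed.** Let $E_2 := \tau.\mathsf{ok} + \tau.h.\mathsf{ok} + h.0$. A silent agency lets the second summand get stuck, and an agency that offers $h$ lets the third get stuck. Deadlock is possible in every context, and $E_2$ satisfies BNDC. The persistent properties reject $E_2$, because its reachable state $h.\mathsf{ok}$ is insecure.

**Scenario 3: A long dialogue.** Now let the server hold a long exchange with the agency, during which various omissions and wrong answers lead to deadlock. The server is secure precisely when *no* agency avoids all of them. Security has become the absence of a winning strategy.

### 2.2 The Lower Bounds in a Nutshell

A *trap* is an automaton that talks to the context, and in some states demands one of a given set of high actions. We wrap a trap into a system whose observer learns just one thing: the low words after which deadlock is possible.

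If the trap reads no low actions, a leak is a strategy in a game where the context cannot see the trap's state. The trap can secretly watch one tape cell of an alternating Turing machine, which gives EXPTIME-hardness.

If the trap also reads low actions, a leak consists of a context *and* a low word. The trap can compare the two at different speeds, which encodes Post's correspondence problem.

### 2.3 Relevant Forms in a Nutshell

Bisimilarity avoids undecidability because being bisimilar to a given finite process is expressed by one small formula. Only a finite amount of information about a context state is then relevant: which subformulas hold when it is paired with each state of the system. This information is its *relevant form*. Relevant forms can catch up with every step of the contexts they summarize. Together they make up a single finite context that exhibits every possible attack.

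### 2.4 Technical Challenges

**Arbitrary contexts.** Contexts may be infinite and may make silent choices. These choices appear in the branching structure of the composition. Our wrapper must hide all of this structure, or the reductions would produce unintended leaks.

**Unfulfilled promises.** A candidate relevant form may claim that a path exists and postpone it forever. The algorithm must discard such candidates without losing the form of any actual context.

## 3 Systems, Contexts, and Observers

### 3.1 Composition and Security

Let $L$ and $H$ be disjoint sets of *low* and *high* actions, and let $\tau$ be the silent action. In a labeled transition system (LTS), $s \overset{w}{\Rightarrow} s'$ means that some path from $s$ to $s'$ spells $w$ once its $\tau$ labels are deleted. We write $\Rightarrow$ for $\overset{\varepsilon}{\Rightarrow}$. We set $\hat\tau := \varepsilon$ and $\hat\alpha := \alpha$ otherwise.

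**Definition 3.1 (Composition).** A *system* is a finite LTS $E$ over $L \cup H \cup \{\tau\}$, with state set $S$ and initial state $e_0$. A *context* is a possibly infinite LTS $\Pi$ over $H \cup \{\tau\}$. The LTS $E \parallel \Pi$ has all pairs $(e,\pi)$ as states, and the following transitions:

- $(e,\pi) \xrightarrow{\alpha} (e',\pi)$ if $e \xrightarrow{\alpha} e'$ and $\alpha \in L \cup \{\tau\}$;
- $(e,\pi) \xrightarrow{\tau} (e,\pi')$ if $\pi \xrightarrow{\tau} \pi'$;
- $(e,\pi) \xrightarrow{\tau} (e',\pi')$ if $e \xrightarrow{h} e'$ and $\pi \xrightarrow{h} \pi'$ for some $h \in H$.

We write $E[\pi]$ for $(e_0,\pi)$, and $0$ for a context state without transitions.

**Definition 3.2 (Security).** Given an equivalence $\approx$, a system $E$ is *$\approx$-secure* if $E[\pi] \approx E[0]$ for every state $\pi$ of every context. A state $\pi$ that violates this *exposes* $E$.

This is NDC. Up to complementing the context's actions, $E[\pi]$ is the CCS process $(E \mid \pi) \backslash H$ and $E[0]$ is $E \backslash H$. Comparing with the hiding $E/H$ instead defines the same property, since $E/H$ is $E[\pi]$ for the state $\pi$ that loops on all of $H$.

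The alphabets are finite and part of the input. A *network* presents a system as $(P_1 \mid \dots \mid P_k) \backslash C$, where the finite LTSs $P_i$ interleave and also handshake on private actions from $C$. Its LTS can be computed in exponential time.

### 3.2 Equivalences

Observers compare states of LTSs over $L \cup \{\tau\}$. We take disjoint unions of LTSs where needed.

Let $\mathrm{Tr}(s)$ be the set of words $w$ with $s \overset{w}{\Rightarrow} s'$ for some $s'$. A state $s$ is *dead* if $\mathrm{Tr}(s) = \{\varepsilon\}$. A word $w$ is a *completed trace* of $s$ if $s \overset{w}{\Rightarrow} s'$ for a dead $s'$. An equivalence is *deadlock sensitive* if equivalent states have the same completed traces.

**Definition 3.3 (Bisimilarities).** Let $\mathcal R$ be a symmetric relation. Consider all $s \mathrel{\mathcal R} t$ and $s \xrightarrow{\alpha} s'$.

- $\mathcal R$ is a *weak bisimulation* if there is always a $t'$ with $t \overset{\hat\alpha}{\Rightarrow} t'$ and $s' \mathrel{\mathcal R} t'$.
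- $\mathcal R$ is a *branching bisimulation* if always either $\alpha = \tau$ and $s' \mathrel{\mathcal R} t$, or there is a path $t = t_0 \xrightarrow{\tau} \cdots \xrightarrow{\tau} t_m \xrightarrow{\alpha} t'$ with $m \ge 0$, $s \mathrel{\mathcal R} t_i$ for all $i$, and $s' \mathrel{\mathcal R} t'$.

The largest such relations are denoted $\approx_w$ and $\approx_b$.

By the stuttering lemma [14], $\approx_b$ is the usual branching bisimilarity. Both relations are deadlock-sensitive equivalences, and ${\approx_b} \subseteq {\approx_w}$. BNDC is $\approx_w$-security, and BrNDC is $\approx_b$-security.

To treat many linear-time equivalences at once, we define one that refines them.

**Definition 3.4 (Fine Linear Equivalence).** A *decorated trace* of $s$ is obtained from a finite path starting at $s$ by deleting the $\tau$ labels and replacing each state $u$ by zero or more copies of the symbol $\mathrm{Tr}(u)$.

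A relation $\mathcal R$ is a *contrasimulation* [13] if $s \mathrel{\mathcal R} t$ and $s \overset{w}{\Rightarrow} s'$ imply $t \overset{w}{\Rightarrow} t'$ for some $t'$ with $t' \mathrel{\mathcal R} s'$. States $s,t$ are *contrasimilar* if some contrasimulation contains $(s,t)$ and $(t,s)$.

We write $s \equiv t$ if $s$ and $t$ are contrasimilar and have the same decorated traces.

The weak completed traces, failures, ready pairs, failure traces, ready traces, impossible futures, and possible futures of a state [13] can all be read off its decorated traces. Each of them determines the completed traces. Hence the associated equivalences, as well as contrasimilarity, are deadlock sensitive and contain $\equiv$.

### 3.3 Signatures

Given an equivalence $\sim$ with classes $[s]$, the weak and the branching *signature* of a state (cf. [2]) are as follows:

$$\mathrm{sig}^w_\sim(s) := \{(\alpha,[s']) \mid s \overset{\hat\alpha}{\Rightarrow} s'\},$$

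$$\mathrm{sig}^b_\sim(s) := \{(\alpha,[s']) \mid s = s_0 \xrightarrow{\tau} \cdots \xrightarrow{\tau} s_m \xrightarrow{\alpha} s',\ \text{all } s_i \sim s,\ (\alpha \ne \tau \text{ or } s' \not\sim s)\}.$$

**Lemma 3.5.** Let $x \in \{w,b\}$.

1. If ${\approx_x} \subseteq {\sim}$ and $s \approx_x t$, then $\mathrm{sig}^x_\sim(s) = \mathrm{sig}^x_\sim(t)$.
2. Let $U$ be a set of states closed under transitions. If $\sim$-related states of $U$ have equal signatures, then they are $\approx_x$-related.

*Proof.* The weak case of both items is immediate from Def. 3.3. We treat the branching case.

For item 1, let $s_0 \xrightarrow{\tau} \cdots \xrightarrow{\tau} s_m \xrightarrow{\alpha} s'$ witness a pair in the signature of $s$. Matching its first $m$ steps gives a $\tau$-path from $t$ to some $t'' \approx_b s_m$, each of whose states is bisimilar to some $s_i$. The last step cannot be matched by idling, as that would give $\alpha = \tau$ and $s' \approx_b s_m$, hence $s' \sim s$. So it is matched by a path from $t''$ through states bisimilar to $s_m$, ending with an $\alpha$-step to some $t' \approx_b s'$. The two paths together witness the same pair for $t$.

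For item 2, let $s \sim t$ in $U$ and $s \xrightarrow{\alpha} s'$. If $\alpha = \tau$ and $s' \sim s$, then $s' \sim t$. Otherwise $(\alpha,[s'])$ lies in the common signature, which supplies the required path from $t$. Thus $\sim$ restricted to $U$ is a branching bisimulation. ∎

## 4 Deciding Bisimulation-Based Security

**Theorem 4.1 (Upper Bounds).** BNDC and BrNDC are in EXPTIME for systems and in 2EXPTIME for networks. Every insecure system is exposed by a state of a context of at most exponential size.

We derive this from a more general result, which replaces all contexts by a single one (Thm. 4.4). Throughout this section, $E$ is a system with $n$ states, $\approx$ is $\approx_w$ or $\approx_b$, and signatures are of the matching kind.

### 4.1 A Characteristic Formula

We use formulas

$$\varphi,\psi ::= \textstyle\bigwedge_{i \in I} \varphi_i \;\mid\; \neg\varphi \;\mid\; \langle\alpha\rangle\varphi \;\mid\; \varphi \mathrel{\mathsf U_X} \psi,$$

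where $I$ is finite, $\alpha \in L \cup \{\tau\}$, and $X \subseteq L \cup \{\tau\}$. A state satisfies $\langle\alpha\rangle\varphi$ if it has an $\alpha$-successor satisfying $\varphi$. It satisfies $\varphi \mathrel{\mathsf U_X} \psi$ if it starts a finite, possibly empty path with labels in $X$ whose last state satisfies $\psi$ and whose other states satisfy $\varphi$.

We write $\top$ for the empty conjunction, $\mathsf U$ for $\mathsf U_{\{\tau\}}$, and $\Diamond\psi$ for $\top \mathrel{\mathsf U} \psi$. Formulas are stored with shared subformulas.

The next lemma follows the method of Jančar, Kučera, and Mayr [17].

**Lemma 4.2.** One can compute in polynomial time a formula $\Theta$ such that, for every state $s$ of every LTS over $L \cup \{\tau\}$, we have $s \models \Theta$ if and only if $s \approx E[0]$.

*Proof.* Let $F := E \parallel 0$, and identify its states with $S$. We work in the disjoint union of $F$ and an arbitrary LTS. Let $\sim_0$ relate all states, and let $s \sim_{j+1} t$ if $s \sim_j t$ and $\mathrm{sig}_{\sim_j}(s) = \mathrm{sig}_{\sim_j}(t)$. By Lem. 3.5(1) and induction, ${\approx} \subseteq {\sim_j}$ for every $j$. The restriction of $\sim_j$ to $F$ depends only on $F$. Since $F$ has $n$ states, $\sim_k$ and $\sim_{k+1}$ coincide on $F$ for some $k < n$.

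For $f \in S$ and $j \le k+1$, we define formulas $\chi_j^f$ such that $s \models \chi_j^f$ if and only if $s \sim_j f$. Let $\chi_0^f := \top$. Given the formulas of level $j$, let

$$D_j := \{\chi_j^g \mid g \in S\} \cup \{\textstyle\bigwedge_{g \in S} \neg\chi_j^g\}.$$

For $\theta \in D_j$, and abbreviating $\chi := \chi_j^f$, define $\sigma(f,\alpha,\theta)$ by this table:

| | $\alpha = \tau$ | $\alpha \in L$ |
|---|---|---|
| weak | $\Diamond\theta$ | $\Diamond\langle\alpha\rangle\Diamond\theta$ |
| branching | $\chi \mathrel{\mathsf U} (\chi \wedge \langle\tau\rangle(\theta \wedge \neg\chi))$ | $\chi \mathrel{\mathsf U} (\chi \wedge \langle\alpha\rangle\theta)$ |

A state $s \sim_j f$ satisfies $\sigma(f,\alpha,\theta)$ exactly when $\mathrm{sig}_{\sim_j}(s)$ contains a pair $(\alpha,C)$ such that the members of $C$ satisfy $\theta$.

Let $\chi_{j+1}^f$ be the conjunction of $\chi_j^f$, all $\sigma(f,\alpha,\theta)$ that hold at $f$, and the negations of all that fail at $f$. For $s \sim_j f$, this formula says that the signatures of $s$ and $f$ agree on classes that meet $F$, and that the signature of $s$ mentions no other class. That is, it says that $s \sim_{j+1} f$.

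There are $O(n^3(|L|+1))$ subformulas in total. The signs and the number $k$ are found by evaluating formulas on $F$. Now define

$$\Theta := \chi_{k+1}^{e_0} \wedge \neg\big(\top \mathrel{\mathsf U_{L \cup \{\tau\}}} \textstyle\bigwedge_{f \in S} \neg\chi_{k+1}^f\big).$$

If $s \approx E[0]$, then every state reachable from $s$ is bisimilar to a state of $F$. Since ${\approx} \subseteq {\sim_{k+1}}$, we get $s \models \Theta$.

Conversely, suppose $s \models \Theta$. Let $U$ consist of $F$ and the states reachable from $s$. Take $u \sim_k u'$ in $U$. There are $f,f' \in S$ with $u \sim_{k+1} f$ and $u' \sim_{k+1} f'$. Then $f \sim_k f'$, so $f \sim_{k+1} f'$ by the choice of $k$, and so $u \sim_{k+1} u'$. Hence $u$ and $u'$ have equal $\sim_k$-signatures. As $s \sim_k e_0$, Lem. 3.5(2) gives $s \approx E[0]$. ∎

### 4.2 Relevant Forms and the Universal Context

Let $\Phi$ be the set of subformulas of $\Theta$. In the conditions below, all formulas range over $\Phi$.

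A set $\Lambda \subseteq \Phi$ is *coherent* if:

- it contains $\neg\varphi$ exactly when it omits $\varphi$;
- it contains a conjunction exactly when it contains all conjuncts;
- it contains $\varphi \mathrel{\mathsf U_X} \psi$ whenever it contains $\psi$.

We write $\Lambda \rhd_\alpha \Lambda'$ if:

- $\varphi \in \Lambda'$ implies $\langle\alpha\rangle\varphi \in \Lambda$;
- $\alpha \in X$, $\varphi \in \Lambda$, and $\varphi \mathrel{\mathsf U_X} \psi \in \Lambda'$ together imply $\varphi \mathrel{\mathsf U_X} \psi \in \Lambda$.

The formulas true at a state form a coherent set. The sets true at the two ends of an $\alpha$-transition are related by $\rhd_\alpha$.

**Definition 4.3 (Forms).** A *form* is a map $\rho$ from $S$ to coherent sets such that $\rho(e) \rhd_\alpha \rho(e')$ whenever $e \xrightarrow{\alpha} e'$ with $\alpha \in L \cup \{\tau\}$. The *relevant form* of a context state $\pi$ is the form $\lfloor\pi\rfloor$ given by

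$$\lfloor\pi\rfloor(e) := \{\varphi \in \Phi \mid (e,\pi) \models \varphi\}.$$

A set $Z$ of forms determines a context $\Pi_Z$ with state set $Z$, where

- $\rho \xrightarrow{\tau} \rho'$ if $\rho(e) \rhd_\tau \rho'(e)$ for all $e \in S$;
- $\rho \xrightarrow{h} \rho'$ if $\rho(e) \rhd_\tau \rho'(e')$ for all transitions $e \xrightarrow{h} e'$.

A state $(e,\rho)$ of $E \parallel \Pi_Z$ *claims* the formulas in $\rho(e)$. A form $\rho \in Z$ is *justified in $Z$* if the following hold in $E \parallel \Pi_Z$ for every $e$:

- If $(e,\rho)$ claims $\langle\alpha\rangle\varphi$, then some $\alpha$-successor claims $\varphi$.
- If $(e,\rho)$ claims $\varphi \mathrel{\mathsf U_X} \psi$, then it starts a finite path with labels in $X$ whose last state claims $\psi$ and whose other states claim $\varphi$.

**Theorem 4.4 (Universal Context).** One can compute, in time $2^{O(n|\Phi|)} \cdot |E|^{O(1)}$, a context $\Pi^\star$ whose states are exactly the relevant forms of all states of all contexts. Moreover, in $E \parallel \Pi^\star$, every state satisfies exactly the formulas of $\Phi$ that it claims.

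The proof rests on two lemmas. The first shows that no actual context is lost, and the second that no spurious one is introduced.

**Lemma 4.5 (Catch Up).** Suppose $Z$ contains the relevant form of every state of $\Pi$. If $(e,\pi) \xrightarrow{\alpha} (e',\pi')$ in $E \parallel \Pi$, then $(e,\lfloor\pi\rfloor) \xrightarrow{\alpha} (e',\lfloor\pi'\rfloor)$ in $E \parallel \Pi_Z$. Consequently, each such $\lfloor\pi\rfloor$ is justified in $Z$.

*Proof.* For the first statement, it suffices to show that $\pi \xrightarrow{\beta} \pi'$ implies $\lfloor\pi\rfloor \xrightarrow{\beta} \lfloor\pi'\rfloor$. If $\beta = \tau$, then $(d,\pi) \xrightarrow{\tau} (d,\pi')$ for every $d \in S$. If $\beta = h$, then $(d,\pi) \xrightarrow{\tau} (d',\pi')$ for every $d \xrightarrow{h} d'$. In both cases, the sets of true formulas are related by $\rhd_\tau$, as Def. 4.3 requires.

Every claim of $(e,\lfloor\pi\rfloor)$ is true at $(e,\pi)$. A modal claim therefore has a witnessing path in $E \parallel \Pi$. The image of that path in $E \parallel \Pi_Z$ justifies the claim. ∎

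**Lemma 4.6.** If all forms in $Z$ are justified in $Z$, then every state of $E \parallel \Pi_Z$ satisfies exactly the formulas of $\Phi$ that it claims.

*Proof.* By induction on the formula. The Boolean cases follow from coherence. A claimed modal formula is true, by justification and the induction hypothesis.

For the converse, note that by Def. 4.3 the claims at the two ends of any $\alpha$-transition of $E \parallel \Pi_Z$ are related by $\rhd_\alpha$. With the induction hypothesis, this shows that a true $\langle\alpha\rangle\varphi$ is claimed. If $\varphi \mathrel{\mathsf U_X} \psi$ is true, take a witnessing path. Its last state claims $\psi$, and hence claims $\varphi \mathrel{\mathsf U_X} \psi$ by coherence. Its other states claim $\varphi$, so $\rhd$ propagates the claim back to the first state. ∎

*Proof of Thm. 4.4.* Start with the set $Z$ of all forms, of which there are at most $2^{n|\Phi|}$. While some form is not justified in $Z$, delete it. Each test is a reachability computation in $E \parallel \Pi_Z$, which gives the time bound. Let $\Pi^\star$ be the final $\Pi_Z$.

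By Lem. 4.5, no relevant form is ever deleted. Lem. 4.6 gives the second statement. It also shows that every remaining form is its own relevant form as a state of $\Pi^\star$. ∎

*Proof of Thm. 4.1.* By Lem. 4.2, $\pi$ exposes $E$ if and only if $\Theta \notin \lfloor\pi\rfloor(e_0)$. By Thm. 4.4, such a $\pi$ exists if and only if some state $\rho$ of $\Pi^\star$ has $\Theta \notin \rho(e_0)$. In that case $\rho$ itself exposes $E$. Since $|\Phi|$ is polynomial, this decides security in exponential time. For a network, first compute its LTS. ∎

If contexts are required to have no $\tau$-transitions, the same proof applies after omitting the $\tau$-transitions of $\Pi_Z$.

## 5 Computing with the Deadlock Channel

Our main results are the following lower bounds. Hardness is with respect to polynomial-time many-one reductions.

**Theorem 5.1 (Hardness).** Let $\approx$ be a deadlock-sensitive equivalence that contains $\approx_b$. Then $\approx$-security is EXPTIME-hard for systems and 2EXPTIME-hard for networks. Moreover, there are insecure systems with $O(N)$ states that no context with fewer than $2^{N-1}$ states exposes.

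**Theorem 5.2 (Undecidability).** Let $\approx$ be a deadlock-sensitive equivalence that contains $\equiv$. Then the set of $\approx$-secure systems is not recursively enumerable. This remains true if contexts are restricted to any class that includes all finite sequences of high actions.

Both proofs go through one construction:

- Lem. 5.4 reduces the security of a wrapped trap to a question about a language.
- Lem. 5.5 encodes alternating computation in that question.
- Lem. 5.6 encodes Post's correspondence problem in it.

### 5.1 Traps

A context state $\pi$ *refuses* $R \subseteq H$ if there are no $h \in R$ and $\pi'$ with $\pi \overset{h}{\Rightarrow} \pi'$. Every state refuses $\emptyset$.

**Definition 5.3 (Traps).** A *trap* $A$ is a system with low actions $\Sigma$, state set $Q$, and initial state $q_0$, together with a set of *probes* $(q,R)$, where $q \in Q$ and $R \subseteq H$. Its *language against* $\pi$ is

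$$\mathcal L(A,\pi) := \{w \in \Sigma^* \mid (q_0,\pi) \overset{w}{\Rightarrow} (q,\pi') \text{ for some probe } (q,R) \text{ and some } \pi' \text{ refusing } R\}.$$

The system $E_A$ has initial state $q_0$ and low actions $\Sigma \cup \{\mathsf{ask},\mathsf{ok}\}$, where $\mathsf{ask}$ and $\mathsf{ok}$ are fresh. It extends $A$ with states $G$, $K$, $\mathit{nil}$, and states $T_R, W_R$ for each set $R$ occurring in a probe. The new transitions are:

$$\begin{array}{ll}
q \xrightarrow{\tau} G, \quad q \xrightarrow{\mathsf{ask}} K & \text{for } q \in Q,\\
q \xrightarrow{\mathsf{ask}} T_R & \text{for each probe } (q,R),\\
G \xrightarrow{a} G, \quad G \xrightarrow{\mathsf{ask}} K, \quad K \xrightarrow{\mathsf{ok}} \mathit{nil} & \text{for } a \in \Sigma,\\
T_R \xrightarrow{\tau} K, \quad T_R \xrightarrow{\tau} W_R, \quad W_R \xrightarrow{h} K & \text{for } h \in R.
\end{array}$$

The state $T_R$ is the server of Scenario 1, and $W_R$ is where it can get stuck. The state $G$ makes every low word possible, whatever the trap and the context do.

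**Lemma 5.4 (Deadlock Channel).** Let $\pi_1,\pi_2$ be context states.

1. If $\mathcal L(A,\pi_1) \ne \mathcal L(A,\pi_2)$, then $E_A[\pi_1]$ and $E_A[\pi_2]$ have different completed traces.
2. If the languages are equal, then $E_A[\pi_1] \equiv E_A[\pi_2]$.
3. If the languages are equal and $\Sigma = \emptyset$, then $E_A[\pi_1] \approx_b E_A[\pi_2]$.

*Proof.* Call a state $(e,\pi)$ *early* if $e \in Q \cup \{G\}$, and *live* if it is neither early nor dead. Call it a $G$-state or a $K$-state if $e = G$ or $e = K$, respectively. We record three facts.

**(F1)** Every early state silently reaches a $G$-state. Its trace set is the prefix closure of $\Sigma^*\,\mathsf{ask}\,\mathsf{ok}$, which we denote $\mathbf e$.

**(F2)** The dead states are those of the form $(\mathit{nil},\pi)$, and those of the form $(W_R,\pi)$ with $\pi$ refusing $R$. Every live state silently reaches a $K$-state and has trace set $\mathbf l := \{\varepsilon,\mathsf{ok}\}$. Every $\mathsf{ask}$-transition leads to a live state.

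**(F3)** The completed traces of $E_A[\pi]$ are $\Sigma^*\,\mathsf{ask}\,\mathsf{ok} \;\cup\; \mathcal L(A,\pi)\,\mathsf{ask}$.

The first two facts are read off Def. 5.3. For (F3), the words leading to $\mathit{nil}$ are exactly $\Sigma^*\,\mathsf{ask}\,\mathsf{ok}$. A path to a dead state $(W_R,\pi'')$ has the shape

$$(q_0,\pi) \overset{w}{\Rightarrow} (q,\pi') \xrightarrow{\mathsf{ask}} (T_R,\pi') \Rightarrow (W_R,\pi''),$$

where the first part is a path of $A \parallel \Pi$, $(q,R)$ is a probe, and $\pi' \Rightarrow \pi''$. Then $(q,\pi') \Rightarrow (q,\pi'')$, so $w \in \mathcal L(A,\pi)$. Conversely, each $w \in \mathcal L(A,\pi)$ gives such a path with $\pi'' = \pi'$. Item 1 follows from (F3).

**(Item 2, decorated traces.)** Let $\mathbf d := \{\varepsilon\}$. By (F1)–(F3), every decorated trace of $E_A[\pi]$ is a prefix of a word matching one of these patterns:

$$\begin{array}{ll}
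\mathbf e^* a_1 \mathbf e^* \cdots a_m \mathbf e^*\, \mathsf{ask}\; \mathbf l^*\, \mathsf{ok}\; \mathbf d^* & \text{with } a_1 \cdots a_m \in \Sigma^*,\\
\mathbf e^* a_1 \mathbf e^* \cdots a_m \mathbf e^*\, \mathsf{ask}\; \mathbf l^*\, \mathbf d^* & \text{with } a_1 \cdots a_m \in \mathcal L(A,\pi).
\end{array}$$

All such prefixes occur: the first kind through $G$ and $K$, and the second through $T_R$ and $W_R$. So the decorated traces depend only on $\mathcal L(A,\pi)$.

**(Item 2, contrasimilarity.)** Let $\mathcal R$ consist of the following pairs $(s,t)$:

- the two initial states, in both orders;
- $s$ a $G$-state and $t$ early;
- $s$ a $K$-state and $t$ live;
- $s$ and $t$ both dead.

Let $s \mathrel{\mathcal R} t$ and $s \overset{w}{\Rightarrow} s'$. It suffices to find $t \overset{w}{\Rightarrow} t'$ such that $t'$ is a $G$-state if $s'$ is early, a $K$-state if $s'$ is live, and dead if $s'$ is dead.

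If $s$ and $t$ are dead, take $t' := t$. If $s$ is a $K$-state, use (F2). If $s$ and $t$ are early, then by (F1) a path through $G$ works, unless $s'$ is dead and $w$ ends in $\mathsf{ask}$. In that case $s$ is not a $G$-state, so $s$ and $t$ are the initial states, and (F3) supplies $t'$.

**(Item 3.)** Call an early or live state *risky* if it can reach a dead state without performing $\mathsf{ok}$, and *safe* otherwise. All $G$-states and $K$-states are safe. This gives five classes: risky early ($RE$), safe early ($SE$), risky live ($RL$), safe live ($SL$), and dead ($D$). We claim that branching signatures depend only on the class:

| Class | Signature |
|---|---|
| $D$ | $\emptyset$ |
| $SL$ | $\{(\mathsf{ok},D)\}$ |
| $RL$ | $\{(\tau,SL),\ (\tau,D)\}$ |
| $SE$ | $\{(\mathsf{ask},SL)\}$ |
| $RE$ | $\{(\tau,SE),\ (\mathsf{ask},SL),\ (\mathsf{ask},RL)\}$ |

No other pair occurs. Indeed, $\tau$- and $\mathsf{ask}$-successors of safe states are safe, only $K$-states perform $\mathsf{ok}$, $\tau$-steps preserve being early or not, and $\mathsf{ask}$ leads to live states. It remains to exhibit the listed pairs.

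- **($SL$)** A silent path to a $K$-state stays in $SL$, and then $\mathsf{ok}$ is possible.
- **($RL$)** On a silent path to a dead state, all states before the first dead one are in $RL$. On a silent path to a $K$-state no state is dead, so the first state outside $RL$ is in $SL$.
- **($SE$)** There is a direct $\mathsf{ask}$-transition to a $K$-state.
- **($RE$)** The first component is in $Q$, so there are direct transitions to a $G$-state and to a $K$-state. On a path to a dead state that avoids $\mathsf{ok}$, all states up to and including the target of $\mathsf{ask}$ are risky. This gives $(\mathsf{ask},RL)$.

By (F3), $E_A[\pi_i]$ is risky exactly when $\varepsilon \in \mathcal L(A,\pi_i)$. So both initial states are in the same class, and Lem. 3.5(2) applies. ∎

### 5.2 Alternation

We consider alternating Turing machines $M$ that start on a blank cyclic tape of $N$ cells, in an existential control state $p_0$, and halt on every computation path. An *instruction* $(p,a,p',b,m)$ applies in control state $p$ when the scanned symbol is $a$. It writes $b$, enters $p'$, and moves the head by $m \in \{-1,0,1\}$. An existential configuration accepts if some successor accepts, and a universal one if all successors do.

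Alternating polynomial space equals EXPTIME, and alternating exponential space equals 2EXPTIME [5]. An input word can be written by the finite control. Acceptance is therefore EXPTIME-hard when $N$ is given in unary, and 2EXPTIME-hard when $N = 2^n$ with $n$ given in unary.

Let $\Sigma := \emptyset$, let $H$ be the set of instructions of $M$, and let $I(p,c)$ be the set of those beginning with $p,c$. The trap $A$ has states $q_0$, $\mathit{err}$, and *monitors* $(p,c,v)$ with $v \in \mathbb Z_N$. A monitor *describes* a configuration if the control state is $p$ and the cell at offset $v$ from the head holds $c$.

The transitions are $q_0 \xrightarrow{\tau} (p_0,\mathit{blank},v)$ for all $v$ and, for each instruction $t = (p_1,a,p',b,m)$,

$$(p,c,v) \xrightarrow{t} \begin{cases}
\mathit{err} & \text{if } p_1 \ne p, \text{ or if } v = 0 \text{ and } a \ne c,\\
(p',b,-m) & \text{if } p_1 = p,\ v = 0, \text{ and } a = c,\\
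(p',c,v-m) & \text{if } p_1 = p \text{ and } v \ne 0.
\end{cases}$$

The probes are:

- $(\mathit{err},\emptyset)$;
- $((p,c,0),\,I(p,c))$ for existential $p$;
- $((p,c,0),\,\{t\})$ for universal $p$ and each $t \in I(p,c)$.

**Lemma 5.5.** We have $\mathcal L(A,0) = \{\varepsilon\}$. Some $\pi$ has $\mathcal L(A,\pi) = \emptyset$ if and only if $M$ accepts.

*Proof.* The monitor $(p_0,\mathit{blank},0)$ has a probe, and $0$ refuses every set. This proves the first statement. Since $\Sigma = \emptyset$, we have

$$(q_0,\pi) \Rightarrow (q,\pi') \quad\text{iff}\quad q_0 \overset{u}{\Rightarrow} q \text{ and } \pi \overset{u}{\Rightarrow} \pi' \text{ for some } u \in H^*. \tag{1}$$

Call $u \in H^*$ *legal* if $M$ can execute it from the initial configuration, and let $C_u$ be the configuration reached. By induction on legal $u$, the states $q \ne q_0$ with $q_0 \overset{u}{\Rightarrow} q$ are exactly the $N$ monitors that describe $C_u$. If $u$ is legal and $ut$ is not, then the monitor with $v = 0$ moves to $\mathit{err}$ on $t$.

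Suppose $M$ accepts. Take as context the finite tree of legal words all of whose prefixes lead to accepting configurations, with transitions $u \xrightarrow{t} ut$. Let $\pi$ be its root. In every reachable pair $(q,u)$, either $q = q_0$ or $q$ describes $C_u$. Since $C_u$ accepts, $u$ offers some applicable instruction if $C_u$ is existential, and all of them if it is universal. So $u$ refuses no probe set at $q$, and $\mathcal L(A,\pi) = \emptyset$.

Conversely, suppose $\mathcal L(A,\pi) = \emptyset$. We show that $C_u$ accepts whenever $u$ is legal and $\pi \overset{u}{\Rightarrow} \pi'$, by induction on the length of the longest computation from $C_u$. By (1), the pair $((p,c,0),\pi')$ is reachable, where $(p,c,0)$ describes $C_u$. So $\pi'$ refuses none of the probe sets of that monitor. Hence $ut$ is a legal trace of $\pi$ for some $t \in I(p,c)$ if $p$ is existential, and for all such $t$ if $p$ is universal. By the induction hypothesis, $C_u$ accepts. Taking $u = \varepsilon$ concludes the proof. ∎

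*Proof of Thm. 5.1.* By Lems. 5.4 and 5.5, $\pi$ exposes $E_A$ exactly when $\mathcal L(A,\pi) = \emptyset$. So $E_A$ is insecure exactly when $M$ accepts.

**(Systems.)** For unary $N$, the system $E_A$ is computable in polynomial time. EXPTIME is closed under complement, so security is EXPTIME-hard.

**(Networks.)** Let $N = 2^n$. We store $v$ in $n$ one-bit processes, which move only by serving read and write handshakes from a controller. The controller has states $q_0$, $\mathit{err}$, and *main* states $(p,c,z)$, where the flag $z$ records whether $v = 0$. This flag suffices to determine the probes, the transitions to $\mathit{err}$, and the next $p$ and $c$.

From $q_0$, the controller writes arbitrary values to all bits. After an instruction that does not lead to $\mathit{err}$, it subtracts $m$ from $v$ modulo $2^n$, bit by bit. In both cases it then reads the bits to compute $z$, and enters the next main state. This takes polynomially many intermediate states, which have no probes and no high transitions.

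The product of the controller and the bits is a trap $A'$. For every $u \in H^*$, the states with probes that $A'$ reaches by $u$ correspond exactly to those that $A$ reaches by $u$. By (1), $\mathcal L(A',\pi) = \mathcal L(A,\pi)$ for all $\pi$.

Now add the states and transitions of Def. 5.3 to the controller alone. The result is a network of polynomial size. Its LTS is $E_{A'}$, except that the new states also carry bit values, which no longer affect behavior. It is thus strongly bisimilar to $E_{A'}$, and remains so in every context. So the network is insecure exactly when $M$ accepts.

**(Size of contexts.)** Fix a deterministic machine that marks one cell, counts in binary on the others, and accepts on overflow. Its computation has length at least $2^{N-1}$, and $E_A$ has $O(N)$ states. Let $\pi$ expose $E_A$. All traces of $\pi$ are legal, since otherwise $\mathit{err}$ would be reachable. The probes force $\pi$ to have the entire computation as a trace. A path for this trace cannot revisit a state after a visible action, as $\pi$ would then have arbitrarily long traces. So the context has at least $2^{N-1}$ states. ∎

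### 5.3 Post's Correspondence Problem

An instance consists of finite alphabets $I$ and $\Sigma$ and morphisms $f_1,f_2 : I^* \to \Sigma^*$ that map letters to nonempty words. A *solution* is a nonempty $u \in I^*$ with $f_1(u) = f_2(u)$. The set of solvable instances is recursively enumerable and undecidable [22].

Let $H := I \cup \{\mathsf{stop}\}$. The trap $B$ has states $q_0$, $\mathit{acc}$, $\mathit{skip}$, $\mathit{end}$, and $[k,x]$, where $k \in \{1,2\}$ and $x$ is a possibly empty suffix of some $f_k(i)$. For $i \in I$ and $a,b \in \Sigma$ with $b \ne a$, its transitions are:

$$\begin{array}{lll}
q_0 \xrightarrow{\tau} [k,\varepsilon] & [k,ax] \xrightarrow{a} [k,x] & [k,ax] \xrightarrow{b} \mathit{acc}\\
{[k,\varepsilon]} \xrightarrow{i} [k,f_k(i)] & [k,\varepsilon] \xrightarrow{\mathsf{stop}} \mathit{end} & [k,\varepsilon] \xrightarrow{\tau} \mathit{skip}\\
\mathit{end} \xrightarrow{a} \mathit{acc} & \mathit{acc} \xrightarrow{a} \mathit{acc} & \mathit{skip} \xrightarrow{a} \mathit{skip}.
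\end{array}$$

The probes are $(q_0,\emptyset)$, $(\mathit{acc},\emptyset)$, $(\mathit{skip},H)$, and $([k,x],\emptyset)$ for $x \ne \varepsilon$.

Intuitively, the context proposes a solution and the observer proposes its image. The trap looks for a discrepancy under $f_1$ or $f_2$. The probe at $\mathit{skip}$ catches a context that falls silent before $\mathsf{stop}$.

**Lemma 5.6.**

1. $\mathcal L(B,0) = \Sigma^*$.
2. If $u$ is a solution and $\pi$ is the sequence $u\,\mathsf{stop}$, then $f_1(u) \notin \mathcal L(B,\pi)$.
3. If $\mathcal L(B,\pi) \ne \Sigma^*$ for some $\pi$, then the instance has a solution.

*Proof.* For item 1, move to $\mathit{skip}$ and read any word.

For item 2, let $w := f_1(u) = f_2(u)$, and consider a path from $(q_0,\pi)$ that spells $w$. Whenever the trap is in $[k,x]$ after reading $y$, the context has performed a prefix $u'$ of $u$ with $yx = f_k(u')$. In particular, $yx$ is a prefix of $w$. So the path never takes a mismatch transition to $\mathit{acc}$, and it cannot finish in $[k,x]$ with $x \ne \varepsilon$.

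The path can enter $\mathit{end}$ only when $u' = u$, that is, when all of $w$ has been read. So it never reaches $\mathit{acc}$. It can enter $\mathit{skip}$ only while the context still offers an action, and the context does not move afterwards. Finally, it does not finish in $q_0$, because $w \ne \varepsilon$. Hence no probe applies.

For item 3, let $w \notin \mathcal L(B,\pi)$. The probe at $q_0$ gives $w \ne \varepsilon$. We claim that, for all $u \in I^*$ with $\pi \overset{u}{\Rightarrow} \pi'$ and for both $k$,

$$f_k(u) \text{ is a prefix of } w \quad\text{and}\quad (q_0,\pi) \overset{f_k(u)}{\Longrightarrow} ([k,\varepsilon],\pi'). \tag{2}$$

The proof is by induction on $u$, and the base case is immediate. For $u = u'i$, the induction hypothesis leads to $([k,f_k(i)],\pi')$ after reading the prefix $f_k(u')$ of $w$. Suppose the remainder of $w$ does not begin with $f_k(i)$. Then reading it ends in $\mathit{acc}$ or in some $[k,x]$ with $x \ne \varepsilon$. Either outcome puts $w$ in $\mathcal L(B,\pi)$, a contradiction. So the remainder begins with $f_k(i)$, and (2) follows.

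By (2), every trace of $\pi$ in $I^*$ has length at most $|w|$. Take a longest one, say $\pi \overset{u}{\Rightarrow} \pi'$. From $([1,\varepsilon],\pi')$, the trap can move to $\mathit{skip}$ and read the rest of $w$. So $\pi'$ does not refuse $H$. By the maximality of $u$, the action that it can perform is $\mathsf{stop}$.

Hence, for both $k$, the trap can reach $\mathit{end}$ after reading $f_k(u)$. If any letter of $w$ remained, reading on would lead to $\mathit{acc}$. Therefore $f_1(u) = w = f_2(u)$. Since $w \ne \varepsilon$, the word $u$ is a solution. ∎

*Proof of Thm. 5.2.* If the instance has no solution, then $\mathcal L(B,\pi) = \Sigma^* = \mathcal L(B,0)$ for every $\pi$, by Lem. 5.6. Then $E_B$ is $\approx$-secure by Lem. 5.4(2). If it has a solution $u$, then the sequence $u\,\mathsf{stop}$ exposes $E_B$, by Lem. 5.6 and Lem. 5.4(1). So $E_B$ is secure exactly when the instance is unsolvable, and the unsolvable instances are not recursively enumerable. ∎

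Some linear-time semantics observe only stable states. A context that loops silently removes all stable states, so for these semantics one restricts the contexts. Call an LTS *convergent* if it is finitely branching and has no infinite $\tau$-path.

**Corollary 5.7.** With convergent contexts, security is undecidable for stable-failures, failures–divergences, and testing equivalence.

*Proof.* Every cycle of $E_B$ contains a low action, because each $f_k(i)$ is nonempty. So $E_B \parallel \Pi$ is convergent whenever $\Pi$ is. On convergent LTSs, the three equivalences coincide with weak failures equivalence [6]. The proof of Thm. 5.2 therefore applies. ∎

## 6 Related Work

**Deadlock-sensitive noninterference.** Van den Heuvel, Derakhshan, and Balzer [16] prove that typing implies deadlock-sensitive noninterference in a recursion-free session calculus. Their work has parallels with both halves of this paper: the deadlock channel, and the combination of relevant forms with a catch-up lemma, whose names we borrow. Their relevant form is a syntactic part of a typed process, selected by secrecy levels. Ours is a semantic summary of the context, since we have no types to rely on. We use none of their theorems, and they do not study decision problems.

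**Verifying NDC.** The closest work to Sec. 4 is Martinelli's [21], which combines characteristic formulas, partial model checking, and validity in the $\mu$-calculus. An exponential upper bound for weak bisimilarity can also be obtained along that route, and we do not claim decidability of BNDC as our contribution. Sec. 4 gives a direct proof that includes branching bisimilarity. Our main contributions are the matching lower bounds and the undecidability theorem. The latter shows that no method can extend Martinelli's result to failures or testing.

Persistent BNDC is decidable in polynomial time and implies BNDC [3, 12]. Esposito et al. [7] develop the corresponding branching properties. Scenario 2 illustrates the secure systems that these properties exclude.

**Other system models.** Best, Darondeau, and Gorrieri [1] decide BNDC for unbounded Petri nets in which low transitions have distinct labels. There the property collapses to a local condition, whereas our reductions rely on low-level nondeterminism. Cassez, van der Meyden, and Zhang [4] show that nondeducibility on strategies is EXPSPACE-complete for synchronous machines, where the high and low parties move in lockstep. In Thm. 5.2 they move at independent speeds.

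**Process equations and games.** Liu [19] proves that process equations with two unknowns are undecidable, for all equivalences between completed traces and strong bisimilarity. NDC has a single unknown. For linear-time equivalences, the observer's word acts as a second one, while for bisimilarity the problem stays decidable.

The trap of Sec. 5.3 adapts the classical encoding of Post's problem into two-tape automata [9]. Secretly monitoring one tape cell is a standard technique from games of incomplete information [24], and Kanellakis and Smolka [18] study related games in process networks. Lem. 5.4 is what turns these techniques into statements about security, uniformly across equivalences.

**Characteristic formulas and filtration.** Lem. 4.2 follows Jančar, Kučera, and Mayr [17], using signatures in the style of Blom and Orzan [2]. The construction of $\Pi^\star$ is an instance of Fischer–Ladner filtration [8] and Pratt's elimination method [23], applied to the context side of a composition.

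## 7 Conclusions

On finite-state systems, non-deducibility on compositions is EXPTIME-complete for weak and branching bisimilarity, and undecidable for the deadlock-sensitive linear-time equivalences of Sec. 3.2. The gap between these properties and their known sufficient conditions is therefore unavoidable. Since $\mathrm{P} \ne \mathrm{EXPTIME}$, no polynomial-time unwinding condition characterizes BNDC. For failures, no effective type system or proof system is both sound and complete.

Some questions remain. For simulation-based equivalences that see deadlocks, such as coupled similarity, we have proved only the lower bound. We have not treated divergence-sensitive bisimilarities or probabilistic systems. It would also be useful to know which session-type disciplines with recursion and nondeterminism rule out traps while still admitting secure systems like that of Scenario 2.
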